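\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,tikz}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\Sb}{\overline{\mathbf{S}}}
\newcommand{\XGP}{\overline{\mathbf{X}}_{\mathrm{GP}}}
\newcommand{\Mb}{\overline{\mathrm{M}}}
\newcommand{\sd}{\mathrm{sd}}
\newcommand{\fan}{\widehat{\Sigma}^{\mathrm{sd}}(3,6)}
\newcommand{\Bl}{\mathrm{Bl}}
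\DeclareMathOperator{\diag}{diag}

\title[Mustafin degenerations of six points on a conic]{Mustafin degenerations of six points on a conic:\\ a short proof of the Geiger--Schaffler theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Six points on a conic can be degenerated together with the ambient plane by means of Mustafin varieties. Geiger and Schaffler proved that the normalization of the resulting compact moduli space is a tropical compactification. They also showed that the conic extends to a family of stable rational curves, and they classified the fibers. We give a short proof of these results that starts from $\overline{\mathrm{M}}_{0,6}$. The family of curves comes from the pencil of conics through four points. The fan and the surfaces are read off from two mixed subdivisions of a triangle. The proof also shows that the moduli space is smooth, so no normalization is needed.
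\end{abstract}

\maketitle

\section{Introduction}

When $n$ points of $\PP^2$ move into special position, one can let the plane break so that they remain distinct smooth points of the limit surface. Gerritzen and Piwek \cite{GP91} proposed doing this with Mustafin varieties. Schaffler and Tevelev \cite{ST22} constructed the corresponding compactification $\XGP(3,n)$ of the moduli space $\mathbf{B}(3,n)$ of linearly general $n$-tuples.

For $n=6$, the self-dual configurations are those lying on a conic. They form a threefold $\bS=\bS(3,6)$, with closure $\Sb=\Sb_{\mathrm{GP}}(3,6)$ in $\XGP(3,6)$. The main theorem of Geiger and Schaffler \cite[Theorem~1.1]{GS26} describes the normalization of $\Sb$. We reprove it in the following form, which shows in addition that $\Sb$ equals its normalization.

\begin{theorem}\label{thm:main}
The variety $\Sb$ is smooth, and it has the following properties.
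\begin{enumerate}
\item It is the tropical compactification of $\bS$ given by the fan $\fan$ of Section~\ref{sec:fan}. Cones and boundary strata correspond as in Table~\ref{tab:types}.
\item It carries a proper flat family of surfaces $\overline{\mathcal{M}}^{\sd}\to\Sb$, a relative divisor $\overline{\mathcal{D}}^{\sd}\subseteq\overline{\mathcal{M}}^{\sd}$, and six disjoint sections of $\overline{\mathcal{D}}^{\sd}\to\Sb$. A fiber $(X,C;p_1,\dots,p_6)$ over $\bS$ is $\PP^2$ with a smooth conic through the six points. Over the boundary, $(X;p_1,\dots,p_6)$ is a $6$-pointed Mustafin degeneration of $\PP^2$ and $(C;p_1,\dots,p_6)$ is a stable $6$-pointed rational curve. These fibers are listed in Theorem~\ref{thm:fibers} and Table~\ref{tab:types}.
\end{enumerate}
\end{theorem}

In \cite{GS26}, part (1) is deduced from the tropical description of the whole fourfold $\XGP(3,6)^\nu$ and the classification of its fibers in \cite{ST22}. For part (2), the limit of the conic in a one-parameter family is reconstructed, type by type, from the five-point case of \cite{ST22}. The limits are then assembled by means of a second multigraded Hilbert scheme and Zariski's Main Theorem.

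Our proof uses none of these steps. From \cite{ST22} it takes only the construction of the space and its family. It rests on two observations. First, each factor of the Mustafin variety puts four of the points in standard position, and hence puts the conic in a fixed pencil. This pencil is the universal curve over $\Mb_{0,4}$, so the family of limit conics already exists over $\Mb_{0,6}$ (Section~\ref{sec:curves}). Second, on a standard chart of $\Mb_{0,6}$ the fifteen standard positions differ by diagonal matrices of monomials, up to regular changes of coordinates. The fan and all the fibers then follow from one small table (Sections~\ref{sec:tropical} and~\ref{sec:fibers}).

The argument also gives \cite[Theorem~1.2]{GS26}, with explicit centers.

\begin{theorem}\label{thm:blowup}
The isomorphism $\bS\cong\mathrm{M}_{0,6}$ extends to a morphism $g\colon\Sb\to\Mb_{0,6}$. It is the blow up of the $15$ points $\delta_{ij}\cap\delta_{kl}\cap\delta_{mn}$, followed by the blow up of the strict transforms of the $45$ curves $\delta_{ij}\cap\delta_{kl}$. The strata contracted by $g$ are those of types \#12, \#20, \#20.2, \#20.6 and \#23.
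\end{theorem}

\begin{remark}
The closest precedent for our method is the \emph{planar locus} of \cite{ST22}. There, toric charts are built around limits of arcs whose stable lattices lie in one apartment. The link between one apartment and mixed subdivisions is in \cite[Section~4]{CHSW11}; see also \cite{DS04,CS10}. Lemma~\ref{lem:limit} is a case of the standard relation between toric initial ideals and linear programming \cite{Stu96}. The pencil of conics is the first case of Kapranov's Veronese curves \cite{Kap93}, and contractions of stable curves to conics are studied in \cite{GiSi11}. The proof of Theorem~\ref{thm:tropical} adapts the tropical description of $\Mb_{0,n}$ in \cite{Tev07,GM10}.
\end{remark}

\section{Preliminaries}

We work over $\CC$. The letter $I$ always denotes a four-element subset of $[6]=\{1,\dots,6\}$.

\subsection{Compact moduli of points in \texorpdfstring{$\PP^2$}{P2}}\label{sec:GP}

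We recall the construction of \cite[Section~7]{ST22}. Let $p_1,\dots,p_6\in\PP^2$ be linearly general. Write $\psi_{ijkl}\in\mathrm{PGL}_3$ for the element taking $p_i,p_j,p_k,p_l$ to the \emph{standard frame} $[1:0:0]$, $[0:1:0]$, $[0:0:1]$, $[1:1:1]$. For $\psi_I$ we use the increasing order. Put
\[
\bP=\prod_I\PP^2,\qquad \Psi=(\psi_I)_I\colon\PP^2\hookrightarrow\bP,
\]
and let $x_{rI}$, $r=1,2,3$, be the coordinates on the $I$-th factor. Let $\bH$ be the multigraded Hilbert scheme \cite{HS04} of ideals in $\CC[x_{rI}]$ with the same $\mathbb{Z}^{15}$-graded Hilbert function as the ideal of the diagonal. A morphism to $\bH$ is a family of homogeneous ideals whose quotient is locally free of the prescribed rank in each degree. The group $\mathrm{PGL}_3^{15}$ acts on $\bH$.

The ideal of $\Psi(\PP^2)$ defines a morphism $\mathbf{B}(3,6)\to\bH$. The points $\psi_{ijkl}(p_m)$, for all ordered quintuples, define $\iota\colon\mathbf{B}(3,6)\to\prod\PP^2$. By definition, $\XGP(3,6)$ is the closure of $\mathbf{B}(3,6)$ in $(\prod\PP^2)\times\bH$, and $\Sb$ is the closure of $\bS$.

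The universal ideal gives a proper flat family of surfaces in $\bP$ over $\XGP(3,6)$, and the points $\Psi(p_i)$ extend to sections. The pointed fibers are the \emph{$6$-pointed Mustafin degenerations of $\PP^2$}. They are the flat limits of $(\Psi(\PP^2);\Psi(p_1),\dots,\Psi(p_6))$ along arcs $\operatorname{Spec}\CC((s))\to\mathbf{B}(3,6)$. We let $\overline{\mathcal{M}}^{\sd}\subseteq\Sb\times\bP$ be the restriction of this family to $\Sb$.

\subsection{Stable rational curves}

For $J\subseteq[n]$, let $\delta_J\subseteq\Mb_{0,n}$ be the divisor of curves with a node separating $J$ from its complement. We use two classical facts.
\begin{enumerate}
\item[(M1)] The product of the forgetful morphisms $\Mb_{0,n}\to\Mb_{0,4}$ is a closed embedding \cite{GHP88}, \cite[Theorem~9.18]{HKT09}.
\item[(M2)] The pencil of conics through the standard frame is the universal curve $\Mb_{0,5}\to\Mb_{0,4}$ (see \cite[Theorem~0.1]{Kap93}). Thus there is a morphism $\kappa\colon\Mb_{0,5}\to\PP^2$ that embeds every fiber as a conic. It is the blow up of the frame, and its exceptional curves are the four sections $\delta_{i5}$.
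\end{enumerate}

A trivalent tree $\tau$ with leaves $[6]$ has three inner edges, which cut off subsets $J_1,J_2,J_3$. Up to relabeling, $\tau$ is either the \emph{caterpillar}, with $(J_1,J_2,J_3)=(12,123,56)$, or the \emph{snowflake}, with $(J_1,J_2,J_3)=(12,34,56)$. We call $J_i$ a \emph{cherry} if $|J_i|=2$. Let $U_\tau\subseteq\Mb_{0,6}$ be the complement of all boundary divisors other than $\delta_{J_1},\delta_{J_2},\delta_{J_3}$. These open sets cover $\Mb_{0,6}$.

\subsection{The fan \texorpdfstring{$\fan$}{}}\label{sec:fan}

The Pl\"ucker coordinates $P_K$, $K\in\binom{[6]}{3}$, embed $\mathbf{B}(3,6)$ in the torus $T=\Gm^{20}/\Gm^6$. Its cocharacter space is $\RR^{20}/L$, where $L$ is spanned by the six vectors $\sum_{K\ni i}e_K$. Put
\[
v_J=\sum_K\binom{|K\cap J|}{2}e_K\in\RR^{20}/L .
\]
Modulo $L$ we may subtract $|K\cap J|-1$ from the coefficient of $e_K$. This gives
\[
v_{56}=e_{123}+e_{124}+e_{134}+e_{234},\qquad v_{123}=e_{123}+e_{456}.
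\]
These are the rays of types F and $\mathrm{E}^{\sd}$ in \cite{GS26}. Since $v_{ijk}=v_{ij}+v_{ik}+v_{jk}$ and $2v_{ij}=\sum_{k\ne i,j}v_{ijk}$, the two types span the same space $L^{\sd}$. Let $T^{\sd}\subseteq T$ be the subtorus with this cocharacter space.

For points $[1:z_i:z_i^2]$ we have $P_{ijk}=(z_j-z_i)(z_k-z_i)(z_k-z_j)$. Hence $\bS\subseteq T^{\sd}$, and each cross-ratio of the $z_i$ is, up to sign, a character $P_{ijm}P_{klm}/P_{ikm}P_{jlm}$. Near a general point of $\delta_J$, we can arrange that $z_i-z_j$ has a simple zero for $i,j\in J$ and is a unit otherwise. So every character $\chi$ of $T^{\sd}$ satisfies
\begin{equation}\label{eq:ord}
\operatorname{ord}_{\delta_J}\chi=\langle\chi,v_J\rangle .
\end{equation}

By \cite[Theorem~6.5 and Section~6]{GHSV24}, the tropical Grassmannian $\Sigma(3,6)$ meets $L^{\sd}$ in the fan of trees, whose maximal cones are
\[
\sigma_\tau=\{av_{J_1}+bv_{J_2}+cv_{J_3}\mid a,b,c\ge0\}.
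\]
We use $w=(a,b,c)$ as coordinates on $\sigma_\tau$. The fan $\widehat\Sigma(3,6)$ of \cite{ST22,GS26} is the star subdivision of $\Sigma(3,6)$, first at the $15$ vectors $v_{ij}+v_{kl}+v_{mn}$ (type D) and then at the $45$ vectors $v_{ij}+v_{kl}$ (type C). Here the pairs are disjoint. By definition, $\fan$ is the induced refinement of the fan of trees. In other words:
\begin{quote}
a caterpillar cone is cut in two by the wall $a=c$, and a snowflake cone is cut in six by the walls $a=b$, $a=c$, $b=c$.
\end{quote}
We write $Y_\tau\to\Aff^3$ for the toric morphism given by this subdivision of $\RR^3_{\ge0}$. All its cones are unimodular, so $Y_\tau$ is smooth.

Finally, let $Y$ be the toric variety with torus $T^{\sd}$ and fan $\fan$. The closure $\overline{V}$ in $Y$ of a subvariety $V\subseteq T^{\sd}$ is a \emph{tropical compactification} if it is proper and the multiplication map $T^{\sd}\times\overline V\to Y$ is flat and surjective \cite{Tev07}. Its strata are its intersections with the torus orbits.

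\section{The global family of \texorpdfstring{$6$}{6}-pointed degenerate conics}\label{sec:curves}

Let $\overline{\mathcal{C}}=\Mb_{0,7}\to\Mb_{0,6}$ be the universal curve. We regard its smooth fibers as conics through the Veronese embedding, which maps $\mathrm{M}_{0,6}$ onto $\bS$.

\begin{proposition}\label{prop:embed}
\leavevmode
\begin{enumerate}
\item The restriction of $\Psi$ to the conic extends to a closed embedding $\overline{\mathcal{C}}\hookrightarrow\Mb_{0,6}\times\bP$.
\item The restriction of $\iota$ to $\bS$ extends to a closed embedding $\Mb_{0,6}\hookrightarrow\prod\PP^2$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) For a smooth conic $C$, the curve $\psi_I(C)$ is the member of the pencil (M2) isomorphic to $(C;(p_i)_{i\in I})$. So $\psi_I$ extends to $\overline{\mathcal{C}}$ as the composition $\Mb_{0,7}\to\Mb_{0,I\cup\{7\}}\xrightarrow{\kappa}\PP^2$. On any stable curve $C$, this map is the stabilization $C\to C_I$ followed by an embedding. By properness, it suffices to show that the maps $C\to C_I$ separate points and tangent vectors.

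Every component of $C$ maps isomorphically to its image in some $C_I$. Given two components $C'\ne C''$, choose on each of them two special points other than the node leading to the other. Choose a marking at or beyond each of these four points. For the resulting $I$, the curve $C_I$ consists of $C'$ and $C''$ glued at the nodes leading to each other. Taking $C'$ and $C''$ adjacent handles the tangent space at a node. Now let $p',p''$ lie on no common component, and take $C'\ni p'$ and $C''\ni p''$ as close as possible in the dual tree. Then $p'$ is not the node of $C'$ leading to $C''$, so $p'$ and $p''$ have different images in $C_I$.

(2) By the above, $\psi_{ijkl}(p_m)$ is a forgetful morphism to $\Mb_{0,5}$ followed by $\kappa$, with $m$ as the fifth marking. By (M1), the forgetful morphisms to $\Mb_{0,5}$ together embed $\Mb_{0,6}$. So it suffices to see that the maps $\kappa$, for the five choices of $m$, together embed $\Mb_{0,5}$. A point of $\Mb_{0,5}$ lies on at most two curves $\delta_{ij}$, so some label $m$ occurs in neither. The corresponding $\kappa$ is an isomorphism over a neighborhood of the image of that point.
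\end{proof}

\begin{theorem}\label{thm:curves}
The variety $\Sb$ is the closure in $\Mb_{0,6}\times\bH$ of the graph of $\mathrm{M}_{0,6}\cong\bS\to\bH$. Let $g\colon\Sb\to\Mb_{0,6}$ be the projection. Then the flat family of stable curves $\overline{\mathcal{D}}^{\sd}:=g^*\overline{\mathcal{C}}$ is a closed subscheme of $\overline{\mathcal{M}}^{\sd}$, and the two families have the same six sections.
\end{theorem}

\begin{proof}
The first claim follows from Proposition~\ref{prop:embed}(2). By Proposition~\ref{prop:embed}(1), $\overline{\mathcal{D}}^{\sd}$ is a closed subscheme of $\Sb\times\bP$. It is flat over the integral scheme $\Sb$, so it is the scheme-theoretic closure of its part over $\bS$. That part lies in $\overline{\mathcal{M}}^{\sd}$. The sections agree over $\bS$, hence everywhere.
\end{proof}

\section{The compactification \texorpdfstring{$\Sb$}{S} is smooth and tropical}\label{sec:tropical}

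\subsection{A diagonal normal form}\label{sec:normal}

For each $\tau$ we choose coordinates $t=(t_1,t_2,t_3)$ on $\mathrm{M}_{0,6}$, a position of the conic, and diagonal matrices $d_I(t)$ of Laurent monomials.

\smallskip
\noindent\textbf{Caterpillar.} Put $(z_1,\dots,z_6)=(0,\,t_1t_2t_3,\,t_2t_3,\,t_3,\,1,\,\infty)$ and $p_m=p(z_m)$, where
\[
p(z)=[z_3/z:1:z/z_4].
\]
For $I=\{i<j<k<l\}$, set $d_I=\diag(z_j/z_3,\,1,\,z_4/z_k)$.

\smallskip
\noindent\textbf{Snowflake.} Take the conic $x_1x_2+x_1x_3+x_2x_3=0$, parametrized by $p(z)=[1-z:z(z-1):z]$. Let $p_1,p_3,p_5$ be the three coordinate points, in this order, and put
\[
p_2=p(t_1),\qquad p_4=[t_2:1-t_2:t_2(t_2-1)],\qquad p_6=[t_3(t_3-1):t_3:1-t_3].
\]
The $r$-th diagonal entry of $d_I$ is $t_r$ if $J_r\subseteq I$, and $1$ otherwise.

\begin{lemma}\label{lem:normal}
The map $t\colon U_\tau\to\Aff^3$ is an open embedding. Its image contains the origin, and $\delta_{J_i}$ is given by $t_i=0$. Moreover, $\psi_I=h_Id_I$ for a morphism $h_I\colon U_\tau\to\mathrm{PGL}_3$.
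\end{lemma}

\begin{proof}
The $t_i$ are cross-ratios of the quadruples $1236,1346,1456$ for the caterpillar, and $1235,1345,1356$ for the snowflake. The $i$-th quadruple is split into two pairs by the $i$-th edge of $\tau$ and by no other edge. Hence $t_i$ is regular on $U_\tau$ and vanishes exactly on $\delta_{J_i}$. The vanishing $t_i$ determine the dual tree of a curve in $U_\tau$, and the others determine the special points on each component. So $t$ is an injective morphism of smooth threefolds, hence an open embedding. The origin is the curve with dual tree $\tau$.

We claim that the four points $d_Ip_m$, $m\in I$, have coordinates that are polynomials in $t$, and that they are linearly general at $t=0$. For the caterpillar, $\alpha=z_i/z_j$, $\beta=z_j/z_k$ and $\gamma=z_k/z_l$ are nonconstant monomials or zero. The four points are
\[
[1:\alpha:\alpha^2\beta],\qquad[1:1:\beta],\qquad[\beta:1:1],\qquad[\beta\gamma^2:\gamma:1],
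\]
and the claim follows. For the snowflake, by cyclic symmetry we may assume that $J_1$ is the only cherry in $I$, or that $I=J_1\cup J_2$. Divide $d_Ip_{2r}$ by $t_r$ whenever $J_r\subseteq I$. The coordinates remain polynomials, and at $t=0$ the two cases give
\[
[1:0:0],\ [1:-1:1],\ [0:1:0],\ [0:0:1]
\]
and
\[
[1:0:0],\ [1:0:1],\ [0:1:0],\ [0:1:-1].
\]
This proves the claim.

The $3\times3$ minors of the four points are thus regular functions on $U_\tau$ that vanish neither on $\mathrm{M}_{0,6}$ nor at the origin. Every boundary divisor of $U_\tau$ contains the origin, so the minors are units. Hence the transformation $h_I$ taking the four points to the standard frame is regular on $U_\tau$.
\end{proof}

The $h_I$ define automorphisms of $U_\tau\times\bP$ and $U_\tau\times\bH$. Applying their inverses, \emph{we assume from now on that $\psi_I=d_I$ over $U_\tau$.}

\subsection{Limits of diagonal families}

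For a matrix $A\in\mathbb{N}^{3\times15}$, write $x^A=\prod x_{rI}^{A_{rI}}$ and $d^A=\prod d_{rI}^{A_{rI}}$, where $d_{rI}$ is the $r$-th diagonal entry of $d_I$. The \emph{margin} of $A$ is the list of its row and column sums. Let $\mathcal{A}_\mu$ be the set of matrices with margin $\mu$. The ideal $\mathfrak a(d)$ of the image of $x\mapsto(d_Ix)_I$ is the kernel of the substitution $x_{rI}\mapsto\lambda_Id_{rI}x_r$, with new variables $\lambda_I$. Hence
\begin{equation}\label{eq:ideal}
\mathfrak a(d)=\bigoplus_\mu\Big\{\sum_{A\in\mathcal{A}_\mu}\alpha_Ax^A\ \Big|\ \sum_{A\in\mathcal{A}_\mu}\alpha_Ad^A=0\Big\}.
\end{equation}

\begin{definition}
Let $\omega\in\RR^{3\times15}$ and $\xi\in\RR^3/\RR(1,1,1)$. Let $G_I(\xi)\subseteq\{1,2,3\}$ be the set of $r$ minimizing $\omega_{rI}-\xi_r$. We call $G(\xi)=(G_I(\xi))_I$ the \emph{pattern} of $\xi$. Let $\pi_\xi\colon\PP^2\dashrightarrow\bP$ be the map whose $I$-th component replaces the coordinates $y_r$ with $r\notin G_I(\xi)$ by zero. Let $X_\xi$ be the closure of its image.
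\end{definition}

Thus $X_\xi$ is the toric variety of the polygon $\Delta_\xi=\sum_I\operatorname{conv}\{\varepsilon_r\mid r\in G_I(\xi)\}$, where $\varepsilon_1,\varepsilon_2,\varepsilon_3$ are the vertices of the standard triangle. The $\Delta_\xi$ are the cells of the regular mixed subdivision that $\omega$ induces on the dilated triangle, and the $X_\xi$ meet as the cells do; see \cite[Section~4]{CHSW11}. We call $\xi$ a \emph{vertex} if $\dim\Delta_\xi=2$. Distinct vertices give distinct cells, and every pattern is contained in the pattern of a vertex.

\begin{lemma}\label{lem:limit}
\leavevmode
\begin{enumerate}
\item For each margin $\mu$, there is a vertex $\xi$ such that some element of $\mathcal{A}_\mu$ is supported on $G(\xi)$. For any such $\xi$, the elements supported on $G(\xi)$ are exactly the minimizers of $\langle\omega,A\rangle$ on $\mathcal{A}_\mu$.
\item Let $\omega$ be integral and $d_{rI}=s^{\omega_{rI}}$. As $s\to0$, the limit of $\mathfrak a(d)$ in $\bH$ is the ideal of the reduced surface $\bigcup_\xi X_\xi$.
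\item In the situation of \textup{(2)}, let $x(s)\in\PP^2$ satisfy $\diag(s^\xi)x(s)\to y$, and suppose that each $G_I(\xi)$ contains an $r$ with $y_r\ne0$. Then $(d_Ix(s))_I\to\pi_\xi(y)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Minimizing $\langle\omega,A\rangle$ over nonnegative real matrices with margin $\mu$ is a transportation problem, so it has an integral optimal solution $A$. Linear programming duality gives numbers $\xi_r,\zeta_I$ with $\xi_r+\zeta_I\le\omega_{rI}$, and with equality on the support of $A$. (See \cite{Sch86} for both facts.) So $A$ is supported on a pattern, and hence on the pattern of a vertex. Next, for any $\xi$ put $\zeta_I=\min_r(\omega_{rI}-\xi_r)$. On $\mathcal{A}_\mu$, the function $\langle\omega,A\rangle$ differs by a constant from $\sum A_{rI}(\omega_{rI}-\xi_r-\zeta_I)$. This sum is nonnegative, and it vanishes exactly when $A$ is supported on $G(\xi)$.

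(2) By \eqref{eq:ideal}, the part of the limit with margin $\mu$ is given by $\sum\alpha_A=0$, summed over the minimizers. The same part of the ideal of $X_\xi$ is given by $\sum\alpha_A=0$, summed over the $A$ supported on $G(\xi)$. By (1), the limit is the intersection of the ideals of the $X_\xi$.

(3) This follows from $d_Ix=\diag(s^{\omega_I-\xi})\diag(s^\xi)x$.
\end{proof}

\subsection{The two mixed subdivisions}

For $w=(a,b,c)$, let $\omega(w)$ be the matrix of exponents of $s$ in the $d_I(s^a,s^b,s^c)$. For both trees it has at most six distinct columns, which head Table~\ref{tab:patterns}. Repeating a column changes neither the vertices nor the surfaces $X_\xi$, so we list patterns and draw cells for these six columns only.

\begin{table}[ht]
\caption{Vertices and their patterns. Each entry lists the positions of the smallest coordinates of (column label)$\,-\,\xi$. Here $Q=\PP^1\times\PP^1$, and $\Bl_k$ is the blow up of $\PP^2$ at $k$ coordinate points.}
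\label{tab:patterns}
\small
\[
\begin{array}{c|cccccc|c|c}
\multicolumn{9}{c}{\text{Caterpillar, for }a>c>0\text{ and }b>0}\\[2pt]
\xi&(a,0,-b)&(a,0,0)&(a,0,c)&(0,0,0)&(0,0,c)&(-b,0,c)&X_\xi&\text{area}\\\hline
(a,0,-b)&123&12&12&1&1&1&\FF_1&5\\
(a,0,0)&3&123&12&1&1&1&\FF_1&3\\
(a,0,c)&3&3&123&1&1&1&\PP^2&1\\
(c,0,c)&3&3&23&13&1&1&Q&2\\
(0,0,-b)&23&2&2&12&12&1&Q&4\\
(0,0,0)&3&23&2&123&12&1&\Bl_2&7\\
(0,0,c)&3&3&23&3&123&1&\FF_1&3\\
(-b,0,-b)&23&2&2&2&2&12&Q&2\\
(-b,0,0)&3&23&2&23&2&12&Q&4\\
(-b,0,c)&3&3&23&3&23&123&\FF_1&5\\
\multicolumn{9}{c}{}\\
\multicolumn{9}{c}{\text{Snowflake, for }a>b>0\text{ and }c>0}\\[2pt]
\xi&(a,0,0)&(0,b,0)&(0,0,c)&(a,b,0)&(a,0,c)&(0,b,c)&X_\xi&\text{area}\\\hline
(0,0,0)&23&13&12&3&2&1&\Bl_3&6\\
(a,0,0)&123&1&1&13&12&1&\Bl_2&7\\
(a,b,0)&2&1&1&123&2&1&\PP^2&1\\
(b,b,0)&2&1&12&23&2&1&Q&2
\end{array}
\]
\end{table}

\begin{lemma}\label{lem:patterns}
The set of patterns of the vertices of $\omega(w)$ is constant for $w$ in the interior of each maximal cone of $Y_\tau$. Up to symmetry, it is given by Table~\ref{tab:patterns}.
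\end{lemma}

\begin{proof}
The entries of the table are read off from the definition. It remains to check that no vertex is missing. Normalize areas so that the standard triangle has area $1$. The cells then tile a triangle of area $36$.

For the caterpillar, the ten listed areas add up to $36$. The cone $c>a$ is obtained by exchanging $a$ with $c$ and the first coordinate with the third.

For the snowflake, the set of columns is invariant under permuting $a,b,c$ together with the three coordinates. The first two rows do not use $a>b$. So for distinct positive $a,b,c$, each of the last three rows yields three vertices, whose patterns depend only on the order of $a,b,c$. The total area is $6+3(7+1+2)=36$.
\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.75]
\begin{scope}
\fill[gray!20] (3,0)--(6,0)--(3,3)--cycle;
\fill[gray!20] (1,1)--(3,1)--(3,2)--(2,3)--(1,3)--cycle;
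\fill[gray!20] (0,3)--(2,3)--(2,4)--(0,6)--cycle;
\draw (0,0)--(6,0)--(0,6)--cycle;
\draw (1,0)--(1,5) (0,1)--(5,1) (3,0)--(3,3) (0,3)--(2,3)--(2,4) (2,3)--(3,2)--(4,2);
\draw[magenta,line width=1.5pt] (6,0)--(3,0)--(1,1)--(0,3)--(0,6);
\foreach \x/\y in {6/0,4.5/0,2/0.5,0.5/2,0/4.5,0/6} \fill (\x,\y) circle (3pt);
\node[below] at (6,0) {\footnotesize$1$};
\node[below] at (4.5,0) {\footnotesize$2$};
\node at (1.6,0.3) {\footnotesize$3$};
\node at (0.3,1.6) {\footnotesize$4$};
\node[left] at (0,4.5) {\footnotesize$5$};
\node[left] at (0,6) {\footnotesize$6$};
\node at (4.5,4.5) {\#23.1};
\end{scope}
\begin{scope}[xshift=9cm]
\fill[gray!20] (3,0)--(6,0)--(3,3)--cycle;
\fill[gray!20] (0,0)--(2,0)--(2,1)--(0,3)--cycle;
\fill[gray!20] (0,4)--(1,3)--(2,3)--(2,4)--(0,6)--cycle;
\draw (0,0)--(6,0)--(0,6)--cycle;
\draw (3,0)--(3,3) (2,0)--(2,1)--(3,1)--(4,0) (2,1)--(0,3);
\draw (0,2)--(1,2)--(1,3)--(0,4) (1,3)--(2,3)--(2,4) (2,3)--(3,2)--(4,2);
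\draw[magenta,line width=1.5pt] (2,2)--(6,0) (2,2)--(0,0) (2,2)--(0,6);
\foreach \x/\y in {6/0,4.2/0.9,0/0,0.9/0.9,0/6,0.9/4.2} \fill (\x,\y) circle (3pt);
\node[below] at (6,0) {\footnotesize$1$};
\node at (4.1,0.5) {\footnotesize$2$};
\node[below] at (0,0) {\footnotesize$3$};
\node at (1.25,0.65) {\footnotesize$4$};
\node[left] at (0,6) {\footnotesize$5$};
\node at (0.5,4.1) {\footnotesize$6$};
\node at (4.5,4.5) {\#20.3};
\end{scope}
\end{tikzpicture}
\caption{The subdivisions for the caterpillar with $a>c$ and the snowflake with $a>b>c$. The corner $6\varepsilon_1$ is on the right and $6\varepsilon_3$ is on top. Shaded cells are the primary components, whose patterns contain an entry $123$. The curve of Theorem~\ref{thm:fibers} is drawn schematically; the tripod in the hexagon is a single smooth component.}
\label{fig:subdivisions}
\end{figure}

\subsection{The toric charts}

\begin{proposition}\label{prop:chart}
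The open set $V_\tau=g^{-1}(U_\tau)\subseteq\Sb$ is isomorphic over $U_\tau$ to the preimage of $U_\tau$ in $Y_\tau$.
\end{proposition}

\begin{proof}
Let $Z\subseteq\Aff^3\times\bH$ be the closure of the graph of $t\mapsto\mathfrak a(d(t))$, $t\in\Gm^3$. By Theorem~\ref{thm:curves} and Lemma~\ref{lem:normal}, $V_\tau$ is the preimage of $U_\tau$ in $Z$. We show that the identity of $\Gm^3$ extends to morphisms $Y_\tau\to Z$ and $Z\to Y_\tau$. These are then inverse to each other.

Let $\sigma$ be a maximal cone of $Y_\tau$, with affine chart $\operatorname{Spec}R_\sigma$. By Lemmas~\ref{lem:patterns} and~\ref{lem:limit}(1), for each margin $\mu$ a single $B\in\mathcal{A}_\mu$ minimizes $\langle\omega(w),\cdot\,\rangle$ for all $w\in\sigma$. This says that the Laurent monomials $d^A/d^B$, $A\in\mathcal{A}_\mu$, lie in $R_\sigma$. Consider the ideal of all elements of $R_\sigma[x_{rI}]$ that belong to $\mathfrak a(d(t))$ for every $t\in\Gm^3$. By \eqref{eq:ideal}, its part with margin $\mu$ is given by $\sum\alpha_Ad^A/d^B=0$. The corresponding part of the quotient is therefore free with basis $x^B$. So this ideal defines a morphism $\operatorname{Spec}R_\sigma\to\bH$, and we obtain $Y_\tau\to Z$.

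Conversely, the universal ideal over $Z$ is graded by margins, because this holds over $\Gm^3$ and the quotient is torsion free. Each graded piece of the quotient is then a line bundle generated by the $x^A$. So $[d^A]_{A\in\mathcal{A}_\mu}$ extends to a morphism on $Z$. Taking for $\mu$ the margin of $x_{rI}x_{r'I'}$, with $r\ne r'$ and $I\ne I'$, we get a morphism
\[
[d_{rI}d_{r'I'}:d_{r'I}d_{rI'}]\colon Z\to\PP^1 .
\]
For the caterpillar, the matrices $\diag(t_1,1,t_3)$ and $\diag(1,1,1)$ give $[t_1:t_3]$. For the snowflake, $\diag(t_1,t_2,1)$ and $\diag(1,1,t_3)$ give $[t_1:t_2]$, and the other two ratios arise in the same way. Thus, in each local ring of $Z$, the coordinates $t_i$ of the cherries are totally ordered by divisibility. Up to symmetry, the local ring contains $t_1/t_3,\,t_2,\,t_3$ for the caterpillar, and $t_1/t_2,\,t_2/t_3,\,t_3$ for the snowflake. These are the coordinates of an affine chart of $Y_\tau$, so $Z\dashrightarrow Y_\tau$ is regular.
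\end{proof}

\begin{theorem}\label{thm:tropical}
The variety $\Sb$ is smooth. The inclusion $\bS\subseteq T^{\sd}$ extends to a closed embedding $\Sb\hookrightarrow Y$, and the multiplication map $T^{\sd}\times\Sb\to Y$ is smooth and surjective.
\end{theorem}

\begin{proof}
Smoothness follows from Proposition~\ref{prop:chart}. The cross-ratios $t_i$ are characters of $T^{\sd}$ up to signs, which we absorb by a translation of $Y_\tau$. By \eqref{eq:ord} and Lemma~\ref{lem:normal}, these characters are dual to $v_{J_1},v_{J_2},v_{J_3}$. Hence $T^{\sd}=\Gm^3\times T'$, where the characters of $T'$ are those orthogonal to $\sigma_\tau$. The open subset of $Y$ given by the cones inside $\sigma_\tau$ is $Y_\tau\times T'$.

By \eqref{eq:ord}, the characters of $T'$ are units on $U_\tau$. So $\bS\to T^{\sd}$ extends to a locally closed embedding $V_\tau\to Y_\tau\times T'$, namely the graph of a morphism $\phi\colon V_\tau\to T'$. These extensions glue to a morphism $\Sb\to Y$. If a point maps to the orbit of a cone $\rho$, then the dual tree of its curve corresponds to the smallest cone of the fan of trees containing $\rho$. So the preimage of $Y_\tau\times T'$ is exactly $V_\tau$. Hence $\Sb\to Y$ is an embedding, and it is closed because $\Sb$ is proper.

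Over $Y_\tau\times T'$, the multiplication map is $(u,u',\eta)\mapsto(u\eta,u'\phi(\eta))$, with $u\in\Gm^3$, $u'\in T'$ and $\eta\in V_\tau$. It is smooth because $V_\tau$ is open in $Y_\tau$. The set $V_\tau$ contains all the torus-fixed points of $Y_\tau$, since they lie over the origin. It therefore meets every orbit, and the map is surjective.
\end{proof}

\section{Mustafin degenerations and their conics}\label{sec:fibers}

\subsection{The fibers}

Up to relabeling, $\fan$ has two maximal cones. The caterpillar cone with $a\ge c$ has the rays
\[
\mathrm{F}=(1,0,0),\qquad\mathrm{E}^{\sd}=(0,1,0),\qquad\mathrm{C}=(1,0,1).
\]
The snowflake cone with $a\ge b\ge c$ has the rays
\[
\mathrm{F}=(1,0,0),\qquad\mathrm{C}=(1,1,0),\qquad\mathrm{D}=(1,1,1).
\]
A face of the second cone that does not contain D lies in a caterpillar cone. So there are $7+4$ kinds of nonzero cones, and the snowflake chart is needed only when $a,b,c>0$.

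\begin{theorem}\label{thm:fibers}
Let $\eta\in\Sb$ lie in the stratum of one of these cones, and let $w=(a,b,c)$ be an integral point in the relative interior of the cone. The fiber $(X,C;p_1,\dots,p_6)$ over $\eta$ is as follows. Curves in $X_\xi$ are given as strict transforms under $\pi_\xi$, with the coordinates $y_r$ rescaled by constants.
\begin{enumerate}
\item The surface $X$ is the reduced union of the toric surfaces $X_\xi$. Its subdivision is obtained from Figure~\ref{fig:subdivisions} by merging the cells whose vertices $\xi$ coincide at $w$.
\item For the caterpillar, let $C_m$ be the component of $C$ containing $p_m$. Then $C_3$ and $C_4$ are the conics $y_1y_3=y_2^2$ in $X_{(0,0,-b)}$ and $X_{(-b,0,0)}$, and they coincide if $b=0$. The component $C_1=C_2$ is the line $y_3=0$ in $X_{(a,0,-b)}$ if $a>0$, and it is $C_3$ if $a=0$. The component $C_5=C_6$ is the line $y_1=0$ in $X_{(-b,0,c)}$ if $c>0$, and it is $C_4$ if $c=0$.
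\item For the snowflake, the unmarked component of $C$ is the conic $y_1y_2+y_1y_3+y_2y_3=0$ in $X_{(0,0,0)}$. The component containing $p_1,p_2$ is the line $y_2+y_3=0$ in $X_{(a,0,0)}$. The other two components are obtained by cyclic symmetry.
\end{enumerate}
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:chart}, $\eta$ is the limit of an arc $t=(u_1s^a,u_2s^b,u_3s^c)$ in $\mathrm{M}_{0,6}$, for some $u\in\Gm^3$. The constants $u_i$ only rescale coordinates, so Lemma~\ref{lem:limit}(2) gives $X=\bigcup X_\xi$. By continuity, the pattern at $w$ of each vertex $\xi$ found in Lemma~\ref{lem:patterns} contains the pattern found there. So $\Delta_\xi$ contains the corresponding cell of Figure~\ref{fig:subdivisions}. Those cells cover the triangle, which proves (1).

By Theorem~\ref{thm:curves}, $C$ is the stable limit of the marked conic, so we only need to locate its components. We do this with Lemma~\ref{lem:limit}(3).

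For the caterpillar and $2\le m\le5$, a general point of $C_m$ is the limit of $p(\theta z_m)$, with $\theta\in\CC^*$ general. We have
\[
\diag(1,1,t_2^{-1})\,p(\theta z_3)=[\theta^{-1}:1:\theta],\qquad
\diag(t_1,1,t_2^{-1})\,p(\theta z_2)=[\theta^{-1}:1:t_1\theta].
\]
The first formula locates $C_3$. If $a>0$, the second point tends to $[\theta^{-1}:1:0]$. Every entry of the pattern of $(a,0,-b)$ contains $1$, so this locates $C_2$. The cases $m=4,5$ are symmetric.

For the snowflake, a general point of the unmarked component is the limit of the constant point $p(\theta)$. A general point of the component containing $p_1,p_2$ is the limit of $p(\theta t_1)$, and $\diag(t_1,1,1)\,p(\theta t_1)\to[1:-\theta:\theta]$.
\end{proof}

Table~\ref{tab:types} spells out the eleven cases. Up to relabeling, they are the objects drawn in \cite[Tables~4 and~5]{GS26}, and the first column gives the numbers by which they are named there.

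\begin{table}[ht]
\caption{The cones of $\fan$ and the fibers over their strata. The first seven rows use the caterpillar chart and the last four the snowflake chart. The symbols $\ell$ and $q$ denote the lines and conics of Theorem~\ref{thm:fibers}, indexed by their markings. On $Q$, the conic is a smooth $(1,1)$-curve.}
\label{tab:types}
\footnotesize
\setlength{\arraycolsep}{3.5pt}
\renewcommand{\arraystretch}{1.2}
\[
\begin{array}{l|l|l|r|l|l|l}
\text{type}&\text{cone}&w&\text{count}&\text{components of }X&\text{components of }C&\text{lying on}\\\hline
\#2&\mathrm{E}^{\sd}&a=c=0<b&10&\PP^2,\,2\FF_1,\,Q&q_{123},q_{456}&\FF_1,\FF_1\\
\#5&\mathrm{F}&b=c=0<a&15&\PP^2,\,\FF_1&\ell_{12},q_{3456}&\PP^2,\FF_1\\
\#10&\mathrm{E}^{\sd}\mathrm{F}&c=0<a,b&60&\PP^2,\,3\FF_1,\,2Q&\ell_{12},q_3,q_{456}&\FF_1,Q,\FF_1\\
\#12&\mathrm{C}&b=0<c=a&45&3\FF_1,\,\Bl_2&\ell_{12},q_{34},\ell_{56}&\FF_1,\Bl_2,\FF_1\\
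\#12.1&\mathrm{CF}&b=0<c<a&90&\PP^2,\,2\FF_1,\,Q,\,\Bl_2&\text{as in \#12}&\text{as in \#12}\\
\#23&\mathrm{CE}^{\sd}&0<b,\ 0<c=a&90&5\FF_1,\,3Q,\,\Bl_2&\ell_{12},q_3,q_4,\ell_{56}&\FF_1,Q,Q,\FF_1\\
\#23.1&\mathrm{CE}^{\sd}\mathrm{F}&0<b,\ 0<c<a&180&\PP^2,\,4\FF_1,\,4Q,\,\Bl_2&\text{as in \#23}&\text{as in \#23}\\\hline
\#20&\mathrm{D}&0<c=b=a&15&3\FF_1,\,3\Bl_2,\,\Bl_3&q,\ell_{12},\ell_{34},\ell_{56}&\Bl_3,\Bl_2,\Bl_2,\Bl_2\\
\#20.2&\mathrm{DF}&0<c=b<a&45&2\PP^2,\,\FF_1,\,2Q,\,3\Bl_2,\,\Bl_3&\text{as in \#20}&\text{as in \#20}\\
\#20.6&\mathrm{CD}&0<c<b=a&45&2\PP^2,\,\FF_1,\,2Q,\,3\Bl_2,\,\Bl_3&\text{as in \#20}&\text{as in \#20}\\
\#20.3&\mathrm{CDF}&0<c<b<a&90&3\PP^2,\,3Q,\,3\Bl_2,\,\Bl_3&\text{as in \#20}&\text{as in \#20}
\end{array}
\]
\end{table}

The counts are obtained as follows. The curves of types \#2, \#5, \#10, \#12, \#23, \#20 have $10$, $15$, $60$, $45$, $90$, $15$ labeled dual trees, respectively. The remaining rows multiply these by the number of orderings of the cherries of the indicated kind. In particular, $\fan$ has f-vector $(1,85,330,270)$.

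\subsection{Proof of the main result}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:tropical}, $\Sb$ is smooth and is the tropical compactification with fan $\fan$. The family $\overline{\mathcal{M}}^{\sd}$ of Section~\ref{sec:GP} is proper and flat, and its pointed fibers are Mustafin degenerations. By Theorem~\ref{thm:curves}, it contains the flat family of stable pointed curves $\overline{\mathcal{D}}^{\sd}$, which extends the family of smooth conics. This subscheme has pure codimension one in every fiber, and its six sections are disjoint by stability. Theorem~\ref{thm:fibers} determines the fiber over each stratum, and so gives both the list in (2) and the correspondence in (1).
\end{proof}

\subsection{Comparison with \texorpdfstring{$\Mb_{0,6}$}{M06}}

\begin{proof}[Proof of Theorem~\ref{thm:blowup}]
By Proposition~\ref{prop:chart}, over $U_\tau$ the morphism $g$ is the restriction of $Y_\tau\to\Aff^3$. The star subdivision at D is the blow up of the origin of a snowflake chart. The star subdivisions at the rays of type C then blow up the strict transforms of the curves $t_i=t_j=0$, where $J_i$ and $J_j$ are cherries. These are the stated centers.

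The stratum of a cone $\rho$ maps onto the stratum of the smallest cone of the fan of trees containing $\rho$. It is therefore contracted exactly when $\dim\rho$ is less than the number of nonzero entries of $w$. In Table~\ref{tab:types}, this happens for C, D, DF, CD and $\mathrm{CE}^{\sd}$.
\end{proof}

\end{document}
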